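\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\def\beq {\begin{equation}}
\def\eeq {\end{equation}}
\def\cH {{\cal H}}
\def\cO {{\cal O}}
\def\tM {\widetilde M}
\def\ch {{\rm ch}}

\begin{document}

\begin{center}
{\Large \bf Topologically protected gauge--Higgs unification}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.8cm \centerline{\bf Abstract}
\bigskip
{\small
In flux compactifications, the internal components of the gauge field
that are charged under the flux have so far been kept light by tuning
the geometry or by imposing a symmetry on it. We show that neither is
needed in eight dimensions if the internal four-manifold has a definite
intersection form. For every internal metric, an Abelian flux is then an
absolute minimum of the energy, and an index theorem guarantees charged
scalars with zero tree-level mass. On an explicit manifold this gives
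exactly one Higgs doublet and three families of leptons, with a Yukawa
matrix of full rank. We extend the construction to three complete
families of quarks and leptons, all of which get tree-level masses upon
electroweak symmetry breaking. The lone doublet has no tree-level
quartic coupling, and we show that this is unavoidable if its mass is to
be protected in an Abelian instanton background.}

\vspace{1cm}

\section{Introduction and summary}

A gauge field in extra dimensions can supply both the Higgs
field~\cite{GHU,Hosotani} and, through its magnetic flux, the chirality
of fermions~\cite{RSS}. To couple left-handed doublets to right-handed
singlets, the Higgs field must be charged under the flux. It then
typically has a mass, often tachyonic, at the compactification scale;
see Refs.~\cite{RSS,DS} and, for a recent analysis on $S^2$,
Ref.~\cite{Asai}. Dvali, Randjbar-Daemi and Tabbash~\cite{DRT} found
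that this mass can vanish on products of spheres with suitably related
radii. Randjbar-Daemi and Rubakov~\cite{RR} derived such a relation from
a $Z_2$-symmetry exchanging two surfaces. Their mechanism requires a
symmetric metric, and on $S^2\times S^2$ it gives at least six Higgs
doublets. In their model of leptons, one family out of three has a
tree-level mass.

Other approaches have related limitations. In the study of flux
backgrounds on $CP^1\times CP^1$ and $CP^2$ in Ref.~\cite{CMQ}, the
spectra are found for homogeneous metrics. With supersymmetry, the
masses of charged scalars are set by Fayet--Iliopoulos terms, which
vanish on walls in the space of K\"ahler classes~\cite{AGLO}. Wilson
lines are massless for any metric~\cite{Hosotani}, and on magnetized
tori they are protected even from loop corrections~\cite{BDD}, but they
are neutral under the flux. Orbifolds can give one doublet, whose mass
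is then sensitive to operators at the fixed points~\cite{SSSW}. A
reflection symmetry forbids these operators in two-doublet
models, for instance that of Ref.~\cite{AHMN}.

In this paper we replace the condition on the metric by a condition on
topology. We take the internal four-manifold $M$ to have no self-dual
harmonic two-forms. Then for {\it every} metric on $M$ an Abelian
background is absolutely stable, and a component of the gauge field
which feels a non-zero flux $c_1$ has at least $|\int c_1^2|-1$ massless
modes. For generic metrics this is the exact number, and it can equal
one. We also find the tree-level potential. For a lone doublet in an
Abelian instanton background on any $M$, the quartic coupling turns out
to be tied to the sensitivity of the mass to the metric: a doublet
with non-zero quartic coupling cannot be protected by any symmetry of
the background.

The underlying facts about reducible instantons are classical in
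Donaldson theory~\cite{AHS,Don,FU,DK}, and we claim no novelty for them.
The self-dual flux on $CP^2$ with its standard metric was used already
in Ref.~\cite{DRT}, and instanton moduli are familiar as scalar fields
in supersymmetric compactifications. To our knowledge, what is new here
is the use of definite manifolds to protect the Higgs mass, the
statement about the lone doublet, and the models that follow.

The main difficulty in building such models lies with fermions. We will
see that Donaldson's theorem excludes the chiral pattern of the Standard
Model, with Yukawa couplings, as long as the entire background lies in a
torus of the gauge group. We overcome this with an extra Abelian field
which lives on a double cover of $M$, and we construct a manifold on
which all the relevant zero modes can be counted exactly. Our first
example has one Higgs doublet, no other massless scalars, and three
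lepton families with a Yukawa matrix of rank three. The second has two
doublets and three complete families of quarks and leptons. In the
third, one doublet gives masses to all quarks and leptons, and the local
8-dimensional anomalies can be cancelled.

As in Ref.~\cite{RR}, our results concern the classical Yang--Mills
theory on a fixed product space-time, and the examples are toy models.
We list their shortcomings at the end of the paper.

\section{Higgs from instanton moduli}

Let space-time be $R^4\times M$ with a product metric. Here $M$ is a
closed, connected and oriented four-manifold, whose fundamental group we
take to be finite for simplicity. The gauge fields are anti-Hermitian,
and the action is
\[
S=-\frac{1}{4g^2}\int d^8X\sqrt{-G}\;\langle F_{MN},F^{MN}\rangle\;,
\qquad \langle X,Y\rangle=-2\,{\rm Tr}\,XY\; .
\]
The 4-dimensional coupling is $g_4^2=g^2/{\rm Vol}(M)$. We write
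$(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm of forms
on $M$. The self-dual and anti-self-dual two-forms make up the bundles
$\Lambda^\pm$, and $b^\pm$ are the numbers of harmonic forms of each
type. These numbers do not depend on the metric.

The potential energy of the internal components of the gauge field is
\beq
U=\frac{1}{2g^2}\|F\|^2=U_0+\frac{1}{g^2}\|F^+\|^2\;,\qquad
U_0=-\frac{1}{2g^2}\int_M\langle F\wedge F\rangle\;,
\label{U}
\eeq
where $U_0$ is fixed by the topology of the bundle. Consider a
background $\bar A$ in the Cartan subalgebra. The Yang--Mills equations
say that $\bar F$ is harmonic. The Hodge star preserves harmonic forms,
so $\bar F^+$ is harmonic too. Therefore, if
\beq
b^+(M)=0\;,
\label{definite}
\eeq
then for any metric and any flux quanta one has
\beq
\bar F^+=0\; .
\label{asd}
\eeq
By Eq.~(\ref{U}), the background is an absolute minimum of the energy
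in its topological sector. It has no tachyons, and there is no lower
state to which it could tunnel.

Let us find the spectrum. For later use we keep $b^+$ arbitrary for the
moment and assume only Eq.~(\ref{asd}). For $A=\bar A+V$ one has
\beq
F^+=D^+V+(V\wedge V)^+\;,
\label{Fplus}
\eeq
where $D$ is the background covariant exterior derivative and $D^+$ is
its self-dual part. Longitudinal modes are absorbed by massive vectors,
so the physical scalars obey $D^\dagger V=0$. The kinetic term is
$-\|\partial_\mu V\|^2/2g^2$, and hence an eigenmode has
$m^2=2\|D^+V\|^2/\|V\|^2$. The massless modes are the solutions of
\beq
D^+V=0\;,\qquad D^\dagger V=0\; .
\label{zero}
\eeq
This system is elliptic. Its solutions form a finite-dimensional space
$\cH^1$, which is separated from the other KK modes by a gap. Since
$D^+D=0$ on zero-forms, the cokernel of the system splits into two
parts. These are the space $\cH^0$ of covariantly constant zero-forms
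and the space $\cH^2$ of self-dual forms $\psi$ with $D^\dagger\psi=0$.

The Cartan components of $V$ feel no flux. Each pair of roots
$\pm\alpha$ gives one complex one-form $a$ with values in a line bundle
$L$. Let $f$ be the curvature of $L$, and put
\[
k=-\int_M c_1(L)^2=\frac{\|f\|^2}{4\pi^2}\; .
\]
Components with $f=0$ have no massless modes, because such a mode would
lift to a harmonic one-form on the compact universal cover of $M$.
In general, the complex dimensions $h^i$ of the spaces $\cH^i$ in a
given root sector are related by the index theorem~\cite{AHS,DK},
\beq
h^1-h^0-h^2=k-1-b^+\; .
\label{index}
\eeq
For $k>0$ there are no covariantly constant sections. On a manifold
obeying Eq.~(\ref{definite}) we thus obtain
\beq
h^1=k-1+h^2\;\geq\;k-1\qquad\mbox{for every metric on } M\; .
\label{main}
\eeq
This is the protection mechanism. No deformation of the metric, small or
large, can reduce the number of massless scalars below $k-1$.

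For an open and dense set of metrics the number is exactly $k-1$. This
is a version of the generic metrics theorem of Freed and
Uhlenbeck~\cite{FU}, and we give a short proof. The number $h^2$ cannot
increase under small deformations, so the condition $h^2=0$ is open.
In any open set of metrics, choose one at which $h^2$ is smallest, and
suppose that $h^2>0$ there. By Eq.~(\ref{main}) there exist non-zero
$a\in\cH^1$ and $\psi\in\cH^2$. Both $f$ and $\psi$ solve equations of
Dirac type, so their zero sets have Hausdorff dimension at most
two~\cite{Baer}. Let $Z$ be the zero set of $f$.

A deformation of the conformal structure is described by a bundle map
$\theta:\Lambda^-\to\Lambda^+$. The new anti-self-dual forms are
$x+t\,\theta(x)$, where $x\in\Lambda^-$ and $t$ is small. Take any
$\theta$ with $\theta(f)=0$, so that the background does not change. The
dimension of $\cH^1$ is constant for small $t$, and therefore $a$
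extends to a smooth family of solutions. Differentiation at $t=0$ gives
$D^+\dot a=\theta(Da)$, whence
\[
(\psi,\theta(Da))=0\; .
\]
Apart from the condition $\theta(f)=0$, the map $\theta$ is arbitrary,
while $\psi\neq0$ on a dense set. So $Da=uf$ outside $Z$, where $u$ is a
section of $L$. Applying $D$ we get $(a-Du)\wedge f=0$. The wedge
product with a non-zero real anti-self-dual form is injective on
one-forms, so $a=Du$ outside $Z$. Now $Du$ is bounded, and almost every
short segment from a point outside $Z$ misses $Z$. Hence $u$ extends to
a Lipschitz section over $M$. But then $\|a\|^2=(D^\dagger a,u)=0$,
which is a contradiction.

We turn to the tree-level potential, again assuming only
Eq.~(\ref{asd}). Write $V=v+V'$, where $v\in\cH^1$ and $V'$ is made of
heavy modes, and let $\Pi$ be the projector onto $\cH^2$. The operator
$D^+$ maps the heavy modes isomorphically onto the orthogonal complement
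of $\cH^2$. By Eq.~(\ref{Fplus}) and the implicit function theorem, for
small $v$ there is a unique $V'=O(v^2)$ such that $(1-\Pi)F^+=0$; this
is the Kuranishi construction~\cite{DK}. The remaining part $\Pi F^+$
depends on $V'$ only at order $v^3$. Thus, integrating out the heavy
modes gives
\beq
U-U_0=\frac{1}{g^2}\|\mu(v)\|^2+O(v^5)\;,\qquad
\mu(v)=\Pi\,(v\wedge v)^+\; .
\label{quartic}
\eeq
If $\cH^2=0$ in all sectors, every small $v$ extends to an exact
instanton, and the potential is exactly flat.

Several comments are in order.

1. The simplest definite manifolds are $CP^2$ and its connected sums,
oriented so that $b^+=0$. With $n$ units of flux on $CP^2$,
Eq.~(\ref{main}) gives $n^2-1$ modes. With flux $(1,1)$ on
$CP^2\#CP^2$ one has $k=2$, and a generic metric gives a single mode.
No discrete group is involved in these cases.

2. The $Z_2$-mechanism of Ref.~\cite{RR} is another way of enforcing
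Eq.~(\ref{asd}). Orient $S^2\times S^2$ so that the class $(n,n)$ has
negative square. This class spans the part of the cohomology which is
even under the exchange of the spheres. For any exchange-invariant
metric, the single self-dual harmonic form is therefore odd, and an even
flux has no component along it. With $k=2n^2$ and $b^+=1$,
Eq.~(\ref{index}) gives at least $2(n^2-1)$ modes, which is the number
found in Ref.~\cite{RR}. We see that the internal metric need not be a
product. Also, the $Z_2$-symmetric vacuum, regarded there as metastable,
is an absolute minimum in its topological sector.

3. A lone doublet cannot have both a protected mass and a tree-level
quartic coupling. To show this, let $M$ be arbitrary and let
Eq.~(\ref{asd}) hold for some metric. Under the deformation $t\theta$
the harmonic background becomes $\bar F+t\,db+O(t^2)$ with some one-form
$b$. Its new self-dual part is $t\xi+O(t^2)$, where
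$\xi=d^+b-\theta(\bar F)$. The form $\xi$ is harmonic, and $d^+b$ is
orthogonal to harmonic forms, so $\xi=-\Pi\,\theta(\bar F)$. The
quadratic part of Eq.~(\ref{U}) in the new background is
$[\,\|D^+V\|^2+2(\bar F^+,V\wedge V)\,]/g^2$. On the former zero modes
the first term is of order $t^2$, and the mass term is
\beq
\delta U=\frac{2t}{g^2}\,(\xi,\mu(v))+O(t^2)\; .
\label{FI}
\eeq
Equations (\ref{quartic}) and (\ref{FI}) are the counterparts of the
supersymmetric $D$-term and Fayet--Iliopoulos term.

Now let $\cH^1$ be a single doublet $\Phi$ in the $SU(3)$ theory, with
$\bar F=i\rho\;{\rm diag}(1,1,-2)$ and $\rho$ a real two-form. Then
\beq
v=\begin{pmatrix}0&-\bar a\,\Phi\\ a\,\Phi^\dagger&0\end{pmatrix},
\qquad
\mu(v)=i\nu\begin{pmatrix}\Phi\Phi^\dagger&0\\0&-\Phi^\dagger\Phi
\end{pmatrix},
\label{v}
\eeq
where $i\nu$ is the harmonic self-dual part of $a\wedge\bar a$. The
quartic term is $4\|\nu\|^2|\Phi|^4/g^2$. On the other hand, the
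deformation $\theta(x)=-\langle\rho,x\rangle\,\nu$ gives
\[
\delta U=\frac{12\,t}{g^2}\,|\Phi|^2\int_M|\rho|^2|\nu|^2+O(t^2)\; .
\]
This is non-zero whenever the quartic term is. Suppose that the
background has a compact symmetry group, acting by isometries combined
with automorphisms of the gauge theory. The first-order shift of the
mass matrix is linear in the deformation and proportional to the unit
matrix. It is therefore unchanged when the deformation is averaged over
the group. So for $\nu\neq0$ there is a {\it symmetric} deformation
which makes the doublet massive or tachyonic. For other gauge groups
only the numerical factors change, since both components of a lone
doublet share one wave function $a$, and $a\wedge a=0$.

4. Definite manifolds pose a problem for fermions. For an
8-dimensional Weyl fermion, the 4-dimensional chirality of a zero mode
is determined by its chirality on $M$. Yukawa couplings come from the
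gauge interaction, so they connect modes of one and the same Weyl field.
If the whole background lies in a torus of the gauge group, each weight
of this field is a spin$^c$ spinor with some determinant class $\kappa$.
For $b^+=0$ its index is $(\kappa^2+b^-)/8$. Donaldson's
theorem~\cite{Don} states that a negative definite intersection form of
a smooth closed four-manifold equals ${\rm diag}(-1,\dots,-1)$ in some
integer basis. All components of $\kappa$ in this basis are odd, so
\[
\kappa^2+b^-\leq0\; .
\]
No two weights have indices of opposite signs. One field thus cannot
yield both net left-handed doublets and net right-handed singlets.

The last argument does not apply to a double cover $\tM\to M$, which can
have $b^+(\tM)=1$. To make use of this, we add to the gauge group the
factor
\[
K=(U(1)\times U(1))\rtimes Z_2\;\subset\;U(2)\;,
\]
where $Z_2$ permutes the two $U(1)$'s, and we take the $Z_2$-bundle to
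be $\tM$. A gauge field of $K$ on $M$ is then the same as a $U(1)$ field
on $\tM$, and a $K$-doublet spinor on $M$ is the same as a spin$^c$
spinor on $\tM$. (As usual, we divide the product of the spin and gauge
groups by the central elements which act trivially on all fields.) The
flux of $K$ is an arbitrary quantized harmonic form on $\tM$, and need
not be anti-self-dual. Its fluctuations are those of a free Maxwell
field. They contain no massless or tachyonic scalars and do not couple
to the Higgs field, so the results above are unaffected. The metric on
$M$ remains arbitrary.

\section{Examples}

All our examples use the same manifold. Let $\tM$ be the branched double
cover of $CP^1\times CP^1$ given by
\beq
w^2=-P(z,z')\;,\qquad P=1+z^2z'^2+\tfrac12\,(z^2+z'^2)\; .
\label{surface}
\eeq
The discriminant of $P$ with respect to $z'$ is
$-(2+z^2)(1+2z^2)$. It has four simple zeros, so the branch curve and
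the surface are smooth. We denote by $\cO_0(p,q)$ the line bundle with
monopole numbers $p$ and $q$ on the two spheres, and by $\cO(p,q)$ its
pull-back to $\tM$. The canonical bundle of $\tM$ is $\cO(-1,-1)$. Thus
$\tM$ is a del Pezzo surface of degree four: it is simply connected and
has $b^+=1$, $b^-=5$.

The antiholomorphic involution
\[
\sigma:\;(z,z',w)\to(\bar z',\bar z,\bar w)
\]
preserves the orientation and acts freely. Indeed, a fixed point would
have $z'=\bar z$ and real $w$, whereas
$P(z,\bar z)=1+|z|^4+{\rm Re}\,z^2>0$. The same holds at infinity, since
Eq.~(\ref{surface}) keeps its form in the coordinates
$(1/z,1/z',w/zz')$. We set
\[
M=\tM/\sigma\; .
\]
If $\omega_0$ is any K\"ahler form on $\tM$, then
$\omega=\omega_0-\sigma^*\omega_0$ is the K\"ahler form of a
$\sigma$-invariant metric. It spans the self-dual harmonic forms and is
odd under $\sigma$. Hence $b^+(M)=0$. The Euler number of $M$ is
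$8/2=4$, so $b^-(M)=2$. We calculate with such a K\"ahler metric, and
remove this restriction afterwards.

A section on $\tM$ splits into parts even and odd in $w$, so that
\beq
H^i(\cO(p,q))=H^i(\cO_0(p,q))\;\oplus\;w\,H^i(\cO_0(p-1,q-1))\; .
\label{split}
\eeq
This splitting respects multiplication by polynomials in $z$ and $z'$.
On one sphere, the bundle of degree $p$ has $p+1$ holomorphic sections
for $p\geq0$, has $H^1$ of dimension $-p-1$ for $p\leq-2$, and has no
other cohomology. The K\"unneth formula then gives the following
dimensions, which are symmetric under $p\leftrightarrow q$:
\beq
\begin{array}{c|cccccc}
(p,q)&(0,0)&(0,-1)&(1,-1)&(2,-2)&(2,0)&(3,-1)\\ \hline
\dim H^0&1&0&0&0&3&0\\
\dim H^1&0&0&1&7&0&3\\
\dim H^2&0&0&0&0&0&0
\end{array}
\label{table}
\eeq

The Higgs field will feel the flux of $L=\cO(1,-1)$. The involution acts
on fluxes as $(p,q)\to(-q,-p)$, so the harmonic curvature of $L$ is
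invariant. Since $\tM$ is simply connected, $\sigma$ lifts to a map of
$L$ which preserves the connection and is unique up to a constant phase.
Two choices of this phase, differing by a sign, make the lift an
involution. They define two line bundles $L_\pm$ on $M$. As
$\int_{\tM}c_1(L)^2=-4$, both have
\[
k=2\; .
\]
By the K\"ahler identities, Eq.~(\ref{zero}) on $\tM$ says that the
$(0,1)$ parts of $a$ and $\bar a$ are harmonic representatives of
classes in $H^1(L)$ and $H^1(L^{-1})$. The involution interchanges
$(0,1)$ and $(1,0)$ forms, so a mode on $M$ is determined by its $(0,1)$
part. According to (\ref{table}), $H^1(L)$ is spanned by a single
harmonic form $\beta$. Therefore each of $L_\pm$ has exactly one
massless mode,
\beq
a_\pm=\beta\pm\sigma^*\beta\;,
\label{apm}
\eeq
and Eq.~(\ref{main}) shows that $h^2=0$.

Finally, spin$^c$ spinors on $\tM$ are $(0,i)$-forms with values in a
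line bundle $N$. All harmonic two-forms on $\tM$ have type $(1,1)$, so
$N$ is holomorphic and the Dirac operator is
$\sqrt2\,(\bar\partial+\bar\partial^\dagger)$. We choose the
8-dimensional chirality so that $H^0(N)$ and $H^2(N)$ give left-handed
fermions, while $H^1(N)$ gives right-handed ones.

\subsection{$SU(3)\times K$}

Let the three components of an $SU(3)$ triplet feel the bundles
$(1,1,L_+)$, up to a common factor which is absorbed in the flux of $K$.
The unbroken group is $SU(2)\times U(1)\times U(1)_K$, where $U(1)_K$ is
the centre of $K$. The only massless scalar is the doublet $\Phi$ of
Eq.~(\ref{v}), with $a=a_+$. Since $\cH^2=0$, its tree-level potential
is exactly flat.

We introduce one Weyl fermion in the representation
$(\underline3,\underline2)$, with $U(1)_K$ charge $Q_K=1$. The flux of
$K$ is chosen so that the doublet components have $N=\cO(2,0)$. The
singlet then has $N\otimes L=\cO(3,-1)$. From (\ref{table}) we read off
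three left-handed doublets, three right-handed singlets and nothing
else. With
\[
Y={\rm diag}\left(\tfrac16,\tfrac16,-\tfrac13\right)-\tfrac23\,Q_K\;,
\]
the doublets, the singlets and $\Phi$ have the standard hypercharges
$-\frac12$, $-1$ and $\frac12$.

The doublet wave functions are the holomorphic sections $z^j$,
$j=0,1,2$. Clifford multiplication by $a_+$ takes $z^j$ into
$\sqrt2\,z^j\beta$. If $e_i$ are the singlet wave functions, the Yukawa
matrix is, up to invertible normalization matrices,
\[
y_{ij}=(e_i,\,z^j\beta)\; .
\]
The forms $z^j\beta$ are $\bar\partial$-closed and the $e_i$ are
harmonic, so $y_{ij}$ depends only on the cohomology class of
$z^j\beta$, as in Calabi--Yau compactifications~\cite{SW}. By
Eq.~(\ref{split}) the class of $\beta$ is $w\gamma$, where $\gamma$
generates $H^1$ of the bundle of degree $-2$ on the second sphere. The
classes of $z^j\beta$ are then
\[
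w\gamma\;,\qquad wz\gamma\;,\qquad wz^2\gamma\; .
\]
These form a basis of $w\,H^1(\cO_0(2,-2))=H^1(\cO(3,-1))$. We conclude
that
\beq
\det y\neq0\;,
\label{det}
\eeq
so all three charged leptons become massive when $\Phi$ has an
expectation value. The same argument with $N=\cO(n-1,0)$ gives $n$
families and a Yukawa matrix of rank $n$.

These conclusions do not require the metric to be K\"ahler. In each
charged sector, bosonic or fermionic, either the kernel or the cokernel
of the relevant operator vanishes. This property is stable under small
deformations, so the numbers of modes stay fixed and their wave
functions vary continuously. The spectrum and Eq.~(\ref{det}) thus hold
on an open set in the space of all metrics on $M$. The same applies to
the spectra and ranks in the next two examples. The existence of a
massless doublet holds for every metric, by Eq.~(\ref{main}).

\subsection{$SU(4)\times K$}

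To give masses to both up- and down-type fermions, let an $SU(4)$
quartet feel the bundles $(1,1,L_+,L_-)$. The root connecting the last
two entries feels the non-trivial flat bundle $L_+\otimes L_-^{-1}$, and
gives neither massless vectors nor massless scalars. So $SU(4)$ is
broken to $SU(2)\times U(1)^2$, and the massless scalars are exactly two
doublets,
\beq
v=\begin{pmatrix}0&-B^\dagger\\ B&0\end{pmatrix},\qquad
B=\begin{pmatrix}a_+\Phi_1^\dagger\\ a_-\Phi_2^\dagger\end{pmatrix}.
\label{B}
\eeq
They are canonically normalized for $\|a_\pm\|^2=g^2/2$.

The space $\cH^2$ is now non-zero. It is spanned by $\omega$, which is
odd under $\sigma$ and hence takes values in $L_+\otimes L_-^{-1}$. The
corresponding entry of $v\wedge v$ is
$-a_+\wedge\bar a_-\,\Phi_1^\dagger\Phi_2$. The $(1,1)$ part of
$a_+\wedge\bar a_-$ is
$\beta\wedge\bar\beta-\sigma^*(\beta\wedge\bar\beta)$, and the two terms
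contribute equally to the product with $\omega$. This gives
$|(\omega,a_+\wedge\bar a_-)|=\|a_\pm\|^2$. Using
$\|\omega\|^2=2\,{\rm Vol}(M)$, we find from Eq.~(\ref{quartic}) the
quartic term
\[
U-U_0=\frac{g_4^2}{2}\,|\Phi_1^\dagger\Phi_2|^2
\]
for every invariant K\"ahler metric. With two doublets, topological
protection is thus compatible with a tree-level quartic coupling.

We now add the factors $SU(3)_c\times U(1)_X$, without flux, and define
\beq
C=\underline3_{\,1/6}+\underline1_{\,-1/2}\;,\qquad
Y=X+{\rm diag}\left(0,0,-\tfrac12,\tfrac12\right).
\label{C}
\eeq
Take one Weyl fermion in $(C,\underline4,\underline2)$, again with
$N=\cO(2,0)$. Both $L_\pm$ pull back to $L$, and both $a_\pm$ have the
$(0,1)$ part $\beta$. The calculation of the previous example therefore
applies to each singlet. The zero modes are exactly three families of
quarks and leptons, including right-handed neutrinos, and all four
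Yukawa matrices have rank three. The two doublets have opposite
hypercharges, so the quartic term favours the vacua which conserve
electric charge, and vanishes on them.

\subsection{$Sp(2)\times K_0$}

A single doublet can couple to all fermions if the electroweak group is
embedded in $Sp(2)\times U(1)_X$, where $Sp(2)={\rm Spin}(5)$. This
embedding is familiar from five dimensions~\cite{ACP}. Let the quartet
of $Sp(2)$ feel the bundles $(1,1,L_+,L_+^{-1})$, so that $Sp(2)$ is
broken to $SU(2)\times U(1)_R$. Colour and hypercharge are as in
Eq.~(\ref{C}). The short roots feel $L_+$ and give one doublet. It has
the form (\ref{B}) with
\[
B=\begin{pmatrix}a_+\Phi^\dagger\\ -\bar a_+\tilde\Phi^\dagger
\end{pmatrix},\qquad \tilde\Phi=i\tau_2\Phi^*\;,
\]
and is canonically normalized for $\|a_+\|^2=g^2/4$. One pair of long
roots feels $L_+^2$, with $k=8$. By (\ref{table}) it gives seven
massless singlets of unit hypercharge. Again $\cH^2=0$.

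We take three Weyl fermions in $(C,\underline4,\underline2)$, with
trivial $N$. For this spin$^c$ structure the group $K$ can be replaced
by its subgroup $K_0=K\cap SU(2)={\rm Pin}^-(2)$; this is the canonical
structure on the quotient of a K\"ahler surface by a free
antiholomorphic involution~\cite{Nakamura}. The holonomy reverses the
only generator of $K_0$, so this factor leaves no massless vector. By
(\ref{table}), each Weyl fermion yields exactly one family. The doublets
come from $H^0(\cO(0,0))$, and the two kinds of singlets come from
$H^1(L)$ and $H^1(L^{-1})$.

The doublet wave function $\chi$ is constant. Clifford multiplication by
$B$ takes it into
\[
\sqrt2\,\left(\beta\;\Phi^\dagger\chi\,,\;
-\overline{\sigma^*\beta}\;\tilde\Phi^\dagger\chi\right),
\]
and both entries are already harmonic. Since $\beta$ and $\sigma^*\beta$
each carry half of the squared norm of $a_+$, both members of the
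doublet get $m_f^2=\|a_+\|^2|\Phi|^2/{\rm Vol}(M)$. To leading order in
$\Phi$, every quark and lepton therefore has the mass
\[
m_f=\frac{g_4}{2}\,|\Phi|=\frac{m_W}{\sqrt2}\;,
\]
for any invariant K\"ahler metric.

The local 8-dimensional anomalies of this model can be cancelled by one
Green--Schwarz two-form~\cite{GS}. By itself this would make $U(1)_R$
massive, because $U(1)_R$ carries flux~\cite{Witten}. As in heterotic
models~\cite{BMW}, the remedy is to put flux in the same class into one
more factor, $U(1)'$. We add two Weyl fermions in $C$, which are
singlets of $Sp(2)\times K_0$ and have $U(1)'$ charges $\pm1$. In a
diagonal basis the class $c=c_1(L_+)$ has components $\pm1$, since
$c^2=-2$ and $b^-(M)=2$. Hence the flux $c/2$ defines a spin$^c$
structure on $M$, and we assign this flux to $U(1)'$. On $\tM$ the new
fermions have $N=\cO(0,-1)$ and $\cO(-1,0)$, so they have no zero modes.

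The fermions now form the representation $C\otimes W$, where
$W=3\times(\underline4,\underline2)+\underline1_{+1}+\underline1_{-1}$
is self-conjugate and has dimension 26. The odd Chern characters of $W$
vanish. The representation $C$ is traceless and four-dimensional, so
Newton's identities give $\ch_5(C)=\ch_2(C)\,\ch_3(C)/12$. The anomaly
polynomial therefore factorizes,
\[
[\hat A\;\ch(C)\,\ch(W)]_{10}=\ch_3(C)\wedge I_4\;,\qquad
I_4=[\hat A\;\ch(W)]_4+\tfrac{13}{6}\,\ch_2(C)\; .
\]
It is cancelled by a two-form ${\cal B}$ with the coupling
${\cal B}\wedge\ch_3(C)$, whose field strength has the source $I_4$ in
its Bianchi identity. This identity can be solved on $M$, because
$\int_MI_4$ is the Dirac index of $W$, which equals $3(2-1-1)=0$.

Let $r$ and $r'$ be the field strengths of $U(1)_R$ and $U(1)'$,
normalized so that their background classes are $c$ and $c/2$. Then
$I_4$ contains $6r^2+r'^2$, and its part linear in the 4-dimensional
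fields is $c\wedge(12r+r')$. Only this combination of vector fields
becomes massive. The surviving combination acts on the zero modes
exactly as $U(1)_R$ does, since they are neutral under $U(1)'$. The low
energy gauge group is
$SU(3)_c\times SU(2)\times U(1)_Y\times U(1)_{B-L}$.

None of the three examples is realistic. All have extra $U(1)$ factors.
In the last two there is no quark mixing for K\"ahler metrics. The last
one also has degenerate families, light charged singlets and neutral
axions from ${\cal B}$. We have not cancelled the anomalies of the first
two models, and we have not examined global anomalies.

The protection itself is a tree-level property. Like the
$Z_2$-symmetry of Ref.~\cite{RR}, it does not forbid contributions to
the Higgs potential from loops or from higher-dimensional operators,
among which we count the Green--Schwarz terms. Dimensional analysis
suggests $m_\Phi^2\sim g_4^2/(16\pi^2R^2)$, where $R$ is the size of
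$M$. We have not calculated these contributions, which decide whether
electroweak symmetry is broken. Our argument also does not cover a warp
factor, which the back-reaction of the flux would in general produce if
gravity were dynamical. It would be interesting to know whether the
freedom in the internal metric, which leaves the tree-level Higgs mass
untouched, can be used to generate the hierarchy of fermion masses.

\end{document}
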